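Claude

*Autonomous unpublished manuscript*

### ARTICLE

# Exact disorder threshold of flat channel transport between twisted magnetic square patterns

We analyze the weakly driven motion of a magnetic particle between two twisted checkerboards of cubes with random magnetization errors. Simulations have suggested that magic transport in this system ends in an Anderson transition near half a percent of disorder. We derive the exact threshold for all magic angles up to 7.63°, both close to depinning and, for wide gaps, over a finite window of forces. For bounded errors the transition is sharp. Below the threshold every realization transports the particle indefinitely, and on approaching the threshold from above the localization length diverges with an essential singularity. For Gaussian errors there is no transition, and we find the exact exponential growth rate of the localization length. At wide gaps both disorder scales follow explicit laws in the twist angle and the gap. Finally, sorting the cubes preserves transport across large samples for errors of up to ten percent.

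---

Twisting two periodic structures against each other changes how electrons [1,2], light [3] and vortices [4] move through them. Stuhlmüller, Fischer and de las Heras found a classical particle version of this effect [5,6]. The potential between two twisted patterns contains flat channels, which join into infinite zig-zag paths at magic angles. In their simulations of square magnetic patterns, the critical force vanishes linearly with the magic angle, and weakly driven particles stop at non-magic angles.

Rossi, Ernst, Dörfler and Fischer [7] built such patterns from magnetic cubes. They pointed out that the field of the magnetization errors decays more slowly with distance than the periodic field, so that disorder is exponentially amplified in the midplane. Their simulations around one magic angle lose the magic behavior near half a percent of disorder. They interpreted this as an Anderson transition and proposed cubes ten times more precise than their 2% cubes. Rough channels also dominate the transport in later colloidal experiments [8]. To our knowledge, no formula for the threshold has been derived, and it has remained open whether the transition is sharp.

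In one dimension and at zero temperature, a particle stops wherever the potential force first balances the drive [9]. In two dimensions it may bypass an obstacle or leave the channel. In this work we exclude both possibilities for weak drives, and thereby determine the position and the nature of the transition. All proofs are given in the Methods.

## Results

**Setup.** Two infinite checkerboards of cubes of side $b$ face each other across a gap $d$. As in ref. [7], they are shifted by half a primitive vector and rotated by $\pm\alpha/2$. The rotation sense is the one for which the zig-zag runs along the drive. Cube $j$ has magnetization $\pm M(1+\eta_j)$, where $\eta_j$ is its relative error.

A point particle in the midplane carries a fixed moment $m$ normal to the patterns. As in ref. [5], its motion is overdamped and it is driven by a constant force. The temperature is zero.

The fundamental field modes of each pattern have wave number $k=\sqrt2\pi/b$ and amplitude $MA$, with $A=(4/\pi^2)(1-e^{-kb})e^{-kd/2}$. We measure lengths in units of $1/[k\cos(\alpha/2)]$ and forces in units of $2\mu_0mMAk\sin(\alpha/2)$. We write

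$$\epsilon=\tan\frac\alpha2=\frac1{n+\Delta},\qquad S(u)=\frac{\sin\epsilon u}{\epsilon},\qquad C(u)=\cos\epsilon u,\qquad L=\frac\pi\epsilon,$$

with odd $n\ge15$. The angle is magic if $\Delta=0$, which we assume unless stated otherwise. The experiment used $n=15$ and $n=27$.

With the twist axis at $(-n\pi/2,0)$, the four fundamental modes add up to the potential

$$W=S(x-\pi\Delta/2)\cos y-S(y)\cos x. \tag{1}$$

The remainder $V$ of the potential consists of the higher harmonics $V_h$ of the perfect patterns and the contribution of the errors. For the drive $\varphi(1,1)$, the velocity is

$$\boldsymbol v=\varphi(1,1)-\nabla(W+V)=\boldsymbol v_0(\boldsymbol r)+\sum_j\eta_j\boldsymbol w_j(\boldsymbol r). \tag{2}$$

Here $\boldsymbol v_0=\varphi(1,1)-\nabla(W+V_h)$, and $\boldsymbol w_j$ is the full force of an error-free cube at site $j$, including its dipolar tail. We consider weak drives, $1<\varphi\le5/3$.

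**Periodic potential contribution.** The glide reflection $(x,y)\to(y,x+L)$ exchanges the fundamental modes of the two patterns. Each checkerboard is determined by the sign of its fundamental, so the glide also exchanges the checkerboards. The zig-zag channel therefore consists of copies of a single segment. We divide this segment into a lane $B$ and a bend $E$, and mark a bottleneck region $K$ inside the lane:

$$
\begin{aligned}
B&=\{0\le y\le\pi/2,\ \ 2y-L\le x\le-\pi\},\\
E&=[-\pi,0]\times[0,7\pi],\\
K&=[-L/2,-\pi]\times[0,3/4].
\end{aligned}\tag{3}
$$

A particle *completes* the segment if it moves from $B$ into $E$ and then leaves $E$ through $x=0$, where the next lane begins. We release the particle at the twist axis. Let $N$ be the number of segments it completes in succession. The localization length $\ell$ is the median of $N$.

The force margin of the perfect channel is

$$D(\varphi)=\min_{\boldsymbol r\in K}\,|\varphi(1,1)-\nabla W(\boldsymbol r)|. \tag{4}$$

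Its largest zero $\varphi_c$ is the depinning force of $W$. For every $n\ge15$,

$$1.16<\varphi_c<1.49,\qquad 0<D(\varphi)\le0.86\,\varphi-1\quad\text{for }\varphi_c<\varphi\le\tfrac53. \tag{5}$$

In physical units the depinning force is thus of order $\alpha$, as simulated in ref. [5].

**Trajectories in patterns with mild disorder.** We call $V$ *mild* if

$$|\nabla V|<\tfrac23(\varphi-1),\qquad|\partial_x^2V-\partial_y^2V|<\tfrac14. \tag{6}$$

Mild disorder can stop the particle but cannot eject it from the channel. More precisely, the following passage criterion holds.

*Let $V$ be mild on a segment. A particle arriving from the previous segment completes it if $\boldsymbol v$ has no zero in $K$. If $\boldsymbol v$ has a zero in $K$, the particle never leaves the lane.*

We therefore need the smallest errors that produce a zero in $K$. Measured by $\sup_j|\eta_j|$ and by $(\sum_j\eta_j^2)^{1/2}$, respectively, their sizes are

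$$
\delta_c=\min_{\boldsymbol r\in K}\max_{|\boldsymbol e|=1}\frac{\boldsymbol e\cdot\boldsymbol v_0(\boldsymbol r)}{\sum_j|\boldsymbol e\cdot\boldsymbol w_j(\boldsymbol r)|},\qquad
\sigma_0=\min_{\boldsymbol r\in K}\max_{|\boldsymbol e|=1}\frac{\boldsymbol e\cdot\boldsymbol v_0(\boldsymbol r)}{\big[\sum_j(\boldsymbol e\cdot\boldsymbol w_j(\boldsymbol r))^2\big]^{1/2}}.\tag{7}
$$

We call the parameters $(n,d,\varphi)$ *admissible* if both numbers are positive and all errors up to these sizes give a mild $V$. We prove admissibility in two regimes:

1. For every $n\ge15$ and every $\varphi\in(\varphi_c,5/3]$, it holds for all sufficiently wide gaps.
2. At any gap with $|\nabla V_h|\le0.025$ and $|\partial_x^2V_h-\partial_y^2V_h|<1/4$, it holds in an interval of forces just above depinning. This includes the cube size and gap of ref. [7] at both of its angles.

The next two results hold for all admissible parameters.

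**Localization transition for bounded disorder.** Let $\eta_j=\delta\,\xi_j$. The $\xi_j$ are independent and identically distributed on $[-1,1]$, with mean zero and a density bounded below by some $p_0>0$. The uniform distribution is an example.

*For $\delta<\delta_c$, every realization has $N=\infty$ and a mean speed bounded away from zero. For $\delta>\delta_c$, $N$ is finite with probability one. In an interval above $\delta_c$ the particle is trapped inside the channel, and*

$$\frac{c_1}{\delta-\delta_c}\le\ln\ell\le\frac{c_2}{\delta-\delta_c}, \tag{8}$$

*with positive constants $c_1,c_2$ independent of $\delta$.*

The localization length thus diverges faster than any power. Just above the threshold, an obstacle requires the cooperation of about $1/(\delta-\delta_c)$ cubes, a number set by the dipolar tail of their forces. This rare region mechanism is that of Lifshitz tails [10], and our estimates are of the kind used for small deviations of weighted random sums [11].

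**Absence of a transition for Gaussian disorder.** Now let the $\eta_j$ be independent centered Gaussian variables of standard deviation $\sigma$.

*For every $\sigma>0$, $N$ is finite with probability one, and*

$$\lim_{\sigma\to0}\sigma^2\ln\ell=\tfrac12\sigma_0^2. \tag{9}$$

A long sample of $N_s$ segments therefore has an apparent threshold $\sigma\simeq\sigma_0/\sqrt{2\ln N_s}$. This value drifts to zero, but slowly enough to resemble a transition.

**Dependence on twist angle and gap.** Let $z=(d+b)/2$ be the distance from the midplane to the cube centers. For $d/b\to\infty$ at fixed $n$ and $\varphi$, Eq. (7) becomes

$$
\begin{aligned}
\delta_c&\simeq0.220\,D(\varphi)\,\sin(\alpha/2)\,(kz)^2e^{-kd/2},\\
\sigma_0&\simeq0.149\,D(\varphi)\,\sin(\alpha/2)\,(kz)^3e^{-kd/2}.
\end{aligned}\tag{10}
$$

The exact prefactors are given in Eq. (17). The exponential is the amplification factor identified in ref. [7].

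As an estimate, we insert $b=2.03$ mm, $d=6.1$ mm and $n=15$. This gives $\sigma_0\approx0.88\%\times D$ and $\delta_c\approx0.15\%\times D$. Since $D<0.44$, we obtain $\sigma_0\lesssim0.4\%$ and $\delta_c\lesssim0.07\%$. The value of $\sigma_0$ contains no fitted parameter and is consistent with the simulated loss of magic behavior near half a percent.

**From magic to generic behavior.** The stopping at non-magic angles, simulated for perfect patterns in ref. [5], can also be proved, and it persists in the presence of disorder.

*Fix $\varphi\in(1,5/3]$ and let $n$ be sufficiently large. If $0<|\Delta|\le1/2$ and $V$ is mild everywhere, the trajectory is bounded and passes at most $\lceil3/(4|\Delta|)\rceil$ segments.*

For small angles and wide gaps, the mobility therefore has an isolated peak at each magic angle as long as $\delta<\delta_c$. The peak disappears when $\delta$ passes $\delta_c$.

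**Sorted patterns.** Magnets for accelerators are routinely sorted to reduce field errors [12]. Here a very simple ordering suffices. Take a finite square sample with two edges parallel to the drive. Number the sites of both patterns together by their position along the drive. Draw one cube per site from the bounded distribution above, and place the cubes in order of increasing strength. No cube is discarded.

*Let $\varphi=5/3$, $|\nabla V_h|\le0.025$ and $\delta\le10\%$. There is a margin of fixed width along the edges such that, with probability tending to one as the sample grows, a particle in the channel completes every segment until it reaches this margin.*

This tolerance does not decrease with the twist angle or with a wider gap, although the required sample size does depend on both. For the geometry of ref. [7] it exceeds the estimate of $\delta_c$ more than a hundredfold.

## Discussion

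The loss of magic transport differs from a conventional Anderson transition. It has no finite localization length exponent, and its existence depends on the tails of the error distribution. Two batches of cubes with equal variance can give infinite transport in one case and certain localization in the other.

Our results have limits. We treat a constant drive, whereas the experiment [7] pulled the sphere at constant speed and evaluated the largest resistance on its path. The comparison with half a percent is therefore a comparison of scales. We make no claim for $\varphi>5/3$, where ejection at the corners may compete with blocking, or for nonzero temperature. The sorting result is asymptotic in the sample size, and we have not shown that the $2\times2523$ cubes of the experiment are enough.

## Conclusions

Weakly driven flat channel transport has a sharp disorder threshold if the magnetization errors are bounded. The threshold is given by Eq. (7), and the localization length has an essential singularity there. Gaussian errors replace the transition by the crossover of Eq. (9). In large samples, rearranging the same cubes preserves transport far beyond the threshold for random assembly.

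## Methods

**Confinement to the channel.** With $\boldsymbol f=\varphi(1,1)-\nabla V$, the velocity at a magic angle is

$$v_x=f_x-C(x)\cos y-S(y)\sin x,\qquad v_y=f_y+S(x)\sin y+C(y)\cos x. \tag{11}$$

Mildness and $\varphi\le5/3$ imply

$$1<f_x,f_y<19/9,\qquad2f_x-f_y<2.7. \tag{12}$$

This subsection and the next use only Eq. (12). For $n\ge15$ we have $S(\pi)>3.118>28/9$, $S(3.8)>3.75$ and $S(3\pi/2)>4.63$.

On the floor $y=0$ of the lane and the bend, $v_y=f_y+\cos x>0$. On the ceiling $y=\pi/2$ of the lane, $v_y\le f_y-S(\pi)+1<0$.

The glide maps the slanted wall of the lane to $y=2x$, $0\le x\le\pi/2$, with the lane on the side $y>2x$. On this wall $v_y-2v_x=f_y-2f_x+Q$, where

$$Q=S(x)\sin2x+C(2x)\cos x+2C(x)\cos2x+2S(2x)\sin x.$$

For $\epsilon=0$, Cusa's inequality $x(2+\cos x)\ge3\sin x$ gives

$$Q-3=\cos x-1+2\sin x\,[x(2+\cos x)-2\sin x]\ge\cos x-1+2\sin^2x\ge0.$$

Since $|S(u)-u|\le\epsilon^2u^3/6$ and $|C(u)-1|\le\epsilon^2u^2/2$, a finite $\epsilon$ changes $Q$ by at most $\epsilon^2(17x^3/6+3x^2)<0.09$. Hence $Q>2.9$, and the flow points into the lane. The only exit from the lane is therefore its right edge $x=-\pi$.

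In the bend, $\sin x\le0$ and $C(x)>0.97$, so

$$v_x\ge f_x-1+0.97(1-\cos y)>0,\qquad v_y<19/9+\pi+1<2\pi.$$

Thus $\Psi=2\pi x-0.97(y-\sin y)$ increases along the trajectory. On entry, $\Psi\ge-2\pi^2-0.97(\pi/2-1)>-20.3$. On the top edge $y=7\pi$, $\Psi<-21.3$. The particle cannot reach the top edge and must leave through $x=0$.

In the coordinates of the next segment, it arrives on the floor at

$$x\le-L+7\pi\le-L/2-\pi/2. \tag{13}$$

The function $\Phi=W+V-\varphi(x+y)$ decreases at the rate $|\boldsymbol v|^2$. If $\boldsymbol v$ has no zero in the compact lane, the particle therefore completes the segment in finite time.

**Location of the zeros.** Suppose that $\boldsymbol v=0$ at a point of the lane with $x\le-L/2$. There $C(x)\le0$, so $S(y)\sin x\ge f_x>1$. This requires $y>1$ and $\sin x>2/\pi$. The equation $v_y=0$ then gives $|S(x)|<28/(9\sin1)<3.7$, and thus $x+L<3.8$. But then $\sin x=-\sin(x+L)<0.62<2/\pi$, a contradiction.

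For $x\ge-L/2$ we use $|S(x)|\sin y=f_y+C(y)\cos x$. If $x\ge-3\pi/2$, then $\cos x\le0$ and $\sin y<(19/9)/3.118$. Otherwise $\sin y<(28/9)/4.63$. Both bounds are below $\sin(3/4)$. Every zero in the lane therefore lies in $K$, and at such a zero

$$f_x\le\cos y+y<1.482. \tag{14}$$

**Blocking of the lane.** The following argument is a local version of Middleton's no-passing rule [13]. Let $V$ be mild, and let $\boldsymbol r_0=(x_0,y_0)\in K$ satisfy either $\boldsymbol v(\boldsymbol r_0)=0$ or

$$v_x(\boldsymbol r_0)<-|v_y(\boldsymbol r_0)|. \tag{15}$$

We show that the particle cannot leave the part $x+|y-y_0|\le x_0$ of the lane. By Eq. (13), it arrives in this part.

The front boundary of this part consists of the two arms $(x_0-s,\,y_0\pm s)$ with $s\ge0$. The outward velocity on them is proportional to $v_x\pm v_y$, and

$$\frac{d}{ds}(v_x\pm v_y)=-(\partial_y^2-\partial_x^2)(W+V).$$

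On the arms, separating the cases $x\ge-3\pi/2$ and $x<-3\pi/2$ gives

$$(\partial_y^2-\partial_x^2)W=(1-\epsilon^2)\big[|S(x)|\cos y-S(y)\cos x\big]\ge h(y),$$

where $h(y)=\min(3.1\cos y,\ 4.6\cos y-y)$. This function is concave and decreasing on $[0,\pi/2]$. Its mean between $y_0$ and any $y\in[0,\pi/2]$ is therefore at least $[h(3/4)+h(\pi/2)]/2>0.34$.

The contribution of $V$ is smaller than $1/4$. Hence $v_x\pm v_y<0$ for all $s>0$. At the apex the flow either points inward or vanishes, and a zero cannot be reached in finite time. This completes the proof of the passage criterion.

**Force margin.** For $1\le\varphi\le5/3$, consider the test point in $K$ with $x=-3\pi/2$ and $S(3\pi/2)\sin y=\varphi$. There $\partial_yW=\varphi$ and $\partial_xW\ge0.951\cos y+\sin y$.

The last expression is increasing and concave in $\sin y$ over the relevant range, and $\sin y\ge2\varphi/(3\pi)$. Inserting this lower bound gives more than $1.141$ at $\varphi=1$ and more than $1.24$ at $\varphi=5/3$. Consequently $\partial_xW\ge1+0.14\varphi$ at the test point. Throughout $K$ we also have $\partial_xW<1.482$.

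By continuity, $\partial_xW=\varphi$ at the test point for some $\varphi>1.16$, while $\partial_xW<\varphi$ there for all $\varphi>\varphi_c$. This proves Eq. (5).

**Smallest blocking errors.** From here on, $c$ denotes positive constants that depend only on $n,d,b,\varphi$ and $p_0$. At a large lateral distance $\rho$, a cube acts as a dipole. Its force is asymptotically radial and proportional to $\rho^{-4}$, and its derivatives decay faster. Numbering the cubes by their distance from a segment, we obtain two properties on that segment:

(a) $|\boldsymbol w_j|+|\nabla\boldsymbol w_j|=O(j^{-2})$.

(b) For all $\boldsymbol r$, all unit vectors $\boldsymbol e$ and all large $J$, at least $J$ cubes satisfy $|\boldsymbol e\cdot\boldsymbol w_j|\ge cJ^{-2}$.

For (b), take the cubes in an annular sector around the direction $\boldsymbol e$, with radius proportional to $\sqrt J$.

The forces $\sum_j\eta_j\boldsymbol w_j(\boldsymbol r)$ with $\sup_j|\eta_j|\le\delta$ form a symmetric, compact, convex set. Its support function is $\delta\sum_j|\boldsymbol e\cdot\boldsymbol w_j|$. By (b), it contains a disk of radius $c\delta$. It contains $-\boldsymbol v_0$ exactly when $\boldsymbol e\cdot\boldsymbol v_0\le\delta\sum_j|\boldsymbol e\cdot\boldsymbol w_j|$ for all $\boldsymbol e$. This gives $\delta_c$ in Eq. (7). The same argument with the Cauchy–Schwarz inequality gives $\sigma_0$.

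**Bounded disorder.** By (a), the velocity depends continuously on the errors in the product topology. Admissibility and compactness show that all realizations remain mild up to some $\delta_1>\delta_c$.

For $\delta<\delta_c$, no realization has a zero on a segment. By compactness, $|\boldsymbol v|$ has a positive lower bound there that is common to all realizations. The variation of $\Phi$ over a segment is uniformly bounded, and hence so is the passage time.

Now let $\tau=\delta-\delta_c>0$ be small. We first bound the blocking probability from below. Choose errors $\eta^*$ of size $\delta_c$ that produce a zero at $\boldsymbol r_0\in K$. Add errors of size at most $\tau$ that produce the force $(-c\tau,0)$ there. The resulting configuration $\delta\xi^\circ$ has $|\xi_j^\circ|\le1$ and satisfies Eq. (15) with a margin proportional to $\tau$.

Consider the event

$$|\xi_j-\xi^\circ_j|\le(j/J)^2\quad\text{for all }j\le J.$$

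On this event, (a) shows that $\boldsymbol v(\boldsymbol r_0)$ differs by $O(1/J)$ from its value for $\xi^\circ$, whatever the other errors are. For $J$ equal to a large multiple of $1/\tau$, the lane is therefore blocked. The probability of the event is

$$p\ge p_0^J\,(J!/J^J)^2\ge(p_0/e^2)^J.$$

Segments spaced by a suitable number $s=O(\sqrt J)$ involve disjoint sets of cubes. Thus $P(N>N_s)\le(1-p)^{\lfloor N_s/s\rfloor}$, which proves the upper bound in Eq. (8).

For any larger $\delta$, the mild blocking configuration still lies in the support of the distribution. Mildness in one lane and Eq. (15) are open conditions, so they hold together with positive probability. The independent errors are ergodic under the glide. Hence some lane is blocked with probability one, and $N<\infty$.

We next bound the blocking probability from above. Cover $K$ by a grid of $O(\tau^{-2})$ points with spacing at most $\tau$. The velocity is uniformly Lipschitz, so a zero in $K$ implies $|\boldsymbol v|=O(\tau)$ at some grid point. At each grid point, fix a maximizing direction $\boldsymbol e$ in Eq. (7), and let $s_j$ be the sign of $\boldsymbol e\cdot\boldsymbol w_j$. Then

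$$\boldsymbol e\cdot\boldsymbol v\ge\delta\sum_j|\boldsymbol e\cdot\boldsymbol w_j|(1+s_j\xi_j)-\tau\sum_j|\boldsymbol e\cdot\boldsymbol w_j|. \tag{16}$$

If $|\boldsymbol v|=O(\tau)$, the first sum must be $O(\tau)$. Its terms are nonnegative, so we may keep only the $J$ cubes of (b). The average of $1+s_j\xi_j$ over these cubes is then $O(\tau J)$. For $J$ equal to a small multiple of $1/\tau$, this is at most $1/2$.

By Hoeffding's inequality [14], the average of $J$ independent centered variables in $[-1,1]$ is at most $-1/2$ with probability at most $e^{-J/8}$. Therefore $P(N<N_s)\le N_s\,O(\tau^{-2})\,e^{-c/\tau}$, which proves the lower bound in Eq. (8).

**Gaussian disorder.** By (a), the disorder force is a Gaussian random element of the space of $C^1$ fields on a segment. We use the large deviation theorem for Gaussian measures on a separable Banach space [15]. For a set $\mathcal A$ of fields, let $I(\mathcal A)$ be the infimum of $\frac12\sum_j\eta_j^2$ over all errors whose field lies in $\mathcal A$. As $\sigma\to0$, the theorem states that

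- $\limsup\sigma^2\ln P(\mathcal A)\le-I(\mathcal A)$ if $\mathcal A$ is closed;
- $\liminf\sigma^2\ln P(\mathcal A)\ge-I(\mathcal A)$ if $\mathcal A$ is open.

Put $I_0=\sigma_0^2/2$. A segment can fail only if $V$ is not mild on it or if $\boldsymbol v$ has a zero in $K$. This set of fields is closed, and by admissibility it has $I=I_0$. A union bound over the segments gives $\liminf\sigma^2\ln\ell\ge I_0$.

For the converse, fix $\gamma>0$. Perturb the minimizing errors as in the bounded case, and truncate them. This gives finitely many errors $\eta^\circ_j$ with $\frac12\sum_j(\eta_j^\circ)^2<I_0+\gamma$ whose field is mild and satisfies Eq. (15). Both properties persist within some $C^1$ distance $2\zeta$ of this field.

Split the random field into a near part, from the first $J$ cubes, and a far part. By (a), far errors with $\sum_j\eta_j^2\le1$ produce a field of norm $O(J^{-3/2})$. For a large fixed $J$ and small $\sigma$, the theorem then gives two estimates:

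- The near part lies within $\zeta$ of the chosen field with probability at least $e^{-(I_0+2\gamma)/\sigma^2}$.
- The far part has norm at least $\zeta$ with probability at most $e^{-(I_0+4\gamma)/\sigma^2}$.

Near parts of segments a fixed distance apart are independent. Among $e^{(I_0+3\gamma)/\sigma^2}$ segments, with probability tending to one, the first event therefore occurs at least once and the second never. Some lane is then blocked. Letting $\gamma\to0$ proves Eq. (9).

At any fixed $\sigma$, the open set of blocking fields meets the support of the Gaussian measure. Ergodicity again gives $N<\infty$ with probability one.

**Wide gaps and admissibility.** A checkerboard has harmonics of relative weight $1/(pq)$ and wave number $\lambda k$, where $p,q$ are positive odd integers and $\lambda^2=(p^2+q^2)/2$. Hence

$$|\nabla V_h|\le\frac{2}{(1-e^{-kb})\sin(\alpha/2)}\sum_{(p,q)\ne(1,1)}\frac{\lambda}{pq}\,e^{-(\lambda-1)kd/2}.$$

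The bound for $|\partial_x^2V_h-\partial_y^2V_h|$ has an additional factor $\lambda/\cos(\alpha/2)$ in each term. Both bounds vanish as $d\to\infty$. For the geometry of ref. [7], $kd/2=6.68$, and the bounds are below $0.022$ and $0.05$ for $n\le27$.

For $z\gg b$, the normal field of a cube per unit magnetization approaches the dipole field

$$g=\frac{b^3}{4\pi z^3}\,G(\rho/z),\qquad G(u)=\frac{2-u^2}{(1+u^2)^{5/2}}.$$

In terms of the physical gradient, $\boldsymbol w_j\simeq\pm\nabla g/[2Ak\sin(\alpha/2)]$. The sums in Eq. (7) are Riemann sums with mesh $b/z$ and $2/b^2$ cubes per unit area. Uniformly in $\boldsymbol r$ and $\boldsymbol e$,

$$\sum_j|\boldsymbol e\cdot\nabla g|\simeq\frac{2\kappa b}{\pi z^2},\qquad\sum_j(\boldsymbol e\cdot\nabla g)^2\simeq\frac{15\,b^4}{64\pi z^6}.$$

Here $\kappa=\int_0^\infty u|G'|\,du=128/5^{5/2}-1$. To obtain it, note that $uG'$ changes sign at $u=2$ and has the primitive $-u^3(4+u^2)/(1+u^2)^{5/2}$. The second sum follows from Parseval's identity and the Fourier transform $\hat g(q)=b^3qe^{-qz}/2$. Thus

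$$\delta_c\simeq\frac{A(kz)^2}{\sqrt2\,\kappa}\,D\sin\frac\alpha2,\qquad\sigma_0\simeq\frac{8A(kz)^3}{\sqrt{15\pi^3}}\,D\sin\frac\alpha2, \tag{17}$$

which is Eq. (10).

At either error size, the largest possible disorder force tends to $D$. By Eq. (5), $D\le0.86\varphi-1<\frac23(\varphi-1)$. The corresponding sums for the force derivatives are smaller by a factor $O(1/kz)$. Both conditions (6) therefore hold at wide gaps. Because the first inequality is strict, for large $n$ they also hold at the same $\varphi$ for $|\Delta|\le1/2$ and for $\delta$ slightly above $\delta_c$.

In the second regime, $|\nabla V_h|\le0.025$. At $\varphi=1.1$, the error-free patterns are mild and satisfy Eq. (15) at the test point. The lane is blocked, so it contains a zero and $\delta_c=\sigma_0=0$. At $\varphi=5/3$, both numbers are positive by Eq. (14). They are continuous in $\varphi$. Just above their last zero they are therefore positive and arbitrarily small, which gives admissibility.

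**Non-magic angles.** Equation (11) now holds with $S(x)$ and $C(x)$ evaluated at $x-\pi\Delta/2$. The channels are centered on the lines $y\in L\mathbb Z$ and $x\in\pi\Delta/2+L\mathbb Z$. Order symbols in this subsection refer to $\epsilon\to0$.

Since $f_x,f_y>1$, the lines $x\in\pi\mathbb Z$ and $y\in\pi\mathbb Z$ can only be crossed forward. At distances greater than $\pi$ from the vertical center lines, one of the two families of lines $\sin y=\pm1$ can only be crossed backward. Hence $y$ changes by $O(1)$ while $x$ advances from one vertical channel to the next. The same holds with $x$ and $y$ exchanged. An unbounded trajectory must therefore pass infinitely many adjoining channel segments, within a distance $O(1)$ of their center lines.

Consider a horizontal segment; vertical ones are analogous. The lines $y\in\pi\mathbb Z$ are alternately valleys and ridges. Call a line *open* if it is closer than $1.15$ to the center line. At most one line is open. Surround each line by a band of half width $0.02$. Mark two checkpoints of length $4\pi$, at distance $\epsilon^{-1/2}$ from the entrance and from the exit.

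From the first checkpoint through the second, the coefficient of $\sin y$ in $v_y$ diverges as $\epsilon\to0$, while $v_x=O(1)$. A particle outside the ridge bands thus reaches a valley band while $x$ changes by $o(1)$, and it stays there.

In a ridge band at the first checkpoint, and in a valley band at the second, $C\cos y>0.999$. If the line is not open, then $|S(y)|>1.12$ in its band. For one of the signs $\sin x=\pm1$ we then have

$$v_x<19/9-0.999-1.12<0.$$

The particle can therefore pass a segment only in an open valley, or by staying in the band of an open ridge from the first checkpoint to the second.

Just below a valley line and just above a ridge line, $v_y\ge f_y-1>(\varphi-1)/3$. A particle in an open valley consequently ends up above the line and remains above it. If it goes straight at the next corner, the same line becomes an open ridge. The particle leaves the band of this ridge within a time $O(1)$ and is blocked. An unbounded trajectory must therefore turn after each open valley.

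Along the resulting zig-zag, the relevant valleys are $y=0$, $x=0$, $y=n\pi$, $x=n\pi$, and so on. In segment $j=0,1,2,\ldots$, the valley lies at distance $j\pi|\Delta|/2$ from the center line. The first such distance that reaches $1.15$ is smaller than $1.15+\pi/4<\pi-1.15$. That segment has no open line and cannot be passed. Its index is at most $\lceil3/(4|\Delta|)\rceil$.

**Sorted patterns.** Let the sample contain $Z$ cubes. An interval of length $s$ in $[-1,1]$ contains no $\xi_j$ with probability at most $e^{-p_0sZ}$. By a union bound, the largest gap between consecutive sorted errors is $O(\ln Z/Z)$ with probability tending to one.

Take a point $\boldsymbol r$ farther than $R$ from the edges. The sites within distance $R$ of it differ in rank by $O(R\sqrt Z)$. Their errors therefore differ from a common value $\mu(\boldsymbol r)\in[-0.1,0.1]$ by $O(R\ln Z/\sqrt Z)$. More distant sites, whether occupied or outside the sample, contribute a force $O(R^{-2})$. Hence

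$$\boldsymbol v=\varphi(1,1)-(1+\mu)\nabla(W+V_h)+O(R^{-2})+O(R\ln Z/\sqrt Z).$$

Choose first $R$ and then $Z$ large. Then $\boldsymbol v/(1+\mu)$ has the form (11), with $\boldsymbol f$ within $0.03$ of $(1,1)\,\varphi/(1+\mu)$. Since $1.515<\varphi/(1+\mu)<1.852$, Eq. (12) holds and $f_x>1.485$.

The confinement estimates are pointwise and are unaffected by the positive factor $1+\mu$. Equation (14) excludes zeros. The particle therefore completes every segment outside the margin.

## Data availability

The work is analytical. No experimental or simulation data were generated.
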